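\documentclass[a4paper]{article}
\usepackage{natbib}
\usepackage[title]{appendix}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rbar}{\overline{\mathcal{R}}}

\title{\textbf{Sampled Fictitious Play is Hannan Consistent by Symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sampled fictitious play, a player best responds to a random subset of the past rounds. Li and Tewari proved that this rule is Hannan consistent when each round is kept with probability $1/2$. Their proof applies the Littlewood--Offord theorem on several scales. We give a short proof that needs no anti-concentration theorem. Rounds in which the opponents made the same moves are interchangeable, so the sampling coin of one such round can be replaced by the average of their coins, and this average is small. A separate short calculation recovers the regret bound of Li and Tewari for arbitrary bounded payoff sequences, and removes its iterated logarithm.
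\end{abstract}

\section{Introduction}\label{sec:intro}

A player in a repeated game has regret to the extent that some fixed strategy would have earned her more against the moves that her opponents actually made. A learning rule is Hannan consistent if it keeps this shortfall sublinear in time, whatever the opponents do. Fictitious play, which best responds to the whole past, lacks this property. \citet{Hannan1957} obtained the property by adding noise before taking the best response, and many other such rules have since been found \citep{CBL2006,Hart2013}.

Sampled fictitious play gets its noise by discarding part of the history. Versions of it were studied by \citet{Kaniovski1995} for convergence to equilibrium in $2\times2$ games, by \citet{Lambert2005} as an optimization method, and by \citet{Gilliland2006} for regret in matching pennies. \citet{Li2016} proved Hannan consistency in general games under Bernoulli sampling. They reduce the regret to the probabilities that one strategy overtakes another. For each pair of strategies they then sort the rounds into $O(\log\log T)$ scales, condition on the coins outside a scale, and apply the Littlewood--Offord theorem of \citet{Erdos1945} together with Stirling estimates.

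This note replaces that argument with one exchange of two coins and the Cauchy--Schwarz inequality. The whole proof is in Section~\ref{sec:proof}, and the only result it quotes is the Hoeffding--Azuma inequality. The appendices contain quantitative refinements that the proof does not use.

\section{Preliminaries}\label{sec:prelim}

We use the model of \citet{Li2016}. Each of $M$ players has the strategy set $\{1,\dots,N\}$ and a payoff function with values in $[-1,1]$. Fix a player $i$, with payoff function $u_i$. In round $t=1,2,\dots$ she plays $k_t$, and her opponents simultaneously play the profile $s_{t,-i}$. Their moves matter to her only through the payoff vector
\[
g_t=\bigl(u_i(k,s_{t,-i})\bigr)_{k=1}^N\in[-1,1]^N .
\]
Let $m$ be the number of different payoff vectors that the opponents can produce, so that $m\le N^{M-1}$. The opponents may randomize, coordinate, and react to everything that happened in earlier rounds.

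The player's regret after $T$ rounds is
\[
\R_T=\max_k\sum_{t=1}^T g_{t,k}-\sum_{t=1}^T g_{t,k_t}.
\]
Her rule is \emph{Hannan consistent} if $\limsup_{T\to\infty}\R_T/T\le0$ almost surely, for every behavior of the opponents.

Under \emph{sampled fictitious play} she draws a set $\mathbb S_t\subseteq\{1,\dots,t-1\}$ and chooses
\begin{equation}\label{eq:sfp}
k_t\in\arg\max_k\sum_{\tau\in\mathbb S_t}g_{\tau,k}
\end{equation}
uniformly among the maximizers. An empty sum is zero. \emph{Bernoulli sampling} means that a separate fair coin decides the membership of each $\tau<t$ in $\mathbb S_t$. The coins and the tie-breaking are drawn afresh in each round, independently of the past and of $s_{t,-i}$.

\section{Result and Discussion}\label{sec:discussion}

We give a new proof of the following theorem.

\begin{theorem}[\citealp{Li2016}, Theorem 3.1]\label{thm:main}
In every game as above, the rule~\eqref{eq:sfp} with Bernoulli sampling is Hannan consistent.
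\end{theorem}

\paragraph{Rate of convergence}
Li and Tewari bound the expected regret by $O(N^2\sqrt{T\log\log T})$. The proof below gives $4\sqrt{mT}$, which is at most $4\sqrt{NT}$ when there are two players. With many players $m$ can be large. Appendix~\ref{sec:uniform} gives the bound $2N(N-1)\sqrt T$, which does not involve $m$ and holds for arbitrary vectors $g_t\in[-1,1]^N$. Both bounds hold against adaptive opponents, and Lemma~\ref{lem:adaptive} supplies their high-probability versions.

\paragraph{Asymmetric probabilities}
Li and Tewari also treat coins with any bias $\alpha\in(0,1)$, provided that the payoffs lie in $\{-1,0,1\}$. Appendix~\ref{sec:asym} shows that our arguments cover biased coins without this restriction.

\paragraph{Follow the perturbed leader}
As Li and Tewari observe, the rule~\eqref{eq:sfp} belongs to the perturbed-leader family \citep{Hannan1957,Kalai2005}, and is related to the algorithms of \citet{Devroye2013} and \citet{Erven2014}. Step~1 below adapts the usual ``be the leader'' argument, written with a potential function as in \citet{Abernethy2014}. Step~3 is the standard passage to adaptive opponents \citep[Lemma 4.1]{CBL2006}. The three-step outline and the use of a single sequence of coins in the analysis follow Li and Tewari.

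\paragraph{Symmetry and influence}
The idea of Step~2 is familiar from the analysis of Boolean functions: a bounded function that is symmetric in $n$ independent signs has correlation $O(1/\sqrt n)$ with each of them \citep[see][Section 2.2]{ODonnell2014}. Our contribution is to put the regret in a form to which this idea applies directly.

\section{Proof of the Main Result}\label{sec:proof}

The first two steps bound the expected regret against any fixed sequence of payoff vectors. The third applies this bound to the sequence that adaptive opponents generate.

\subsection{Step 1: From Regret to Correlations}

Fix $g_1,\dots,g_T\in[-1,1]^N$. Let $p_t$ be the distribution of $k_t$ under~\eqref{eq:sfp}. It is a function of $g_1,\dots,g_{t-1}$ alone. The expected regret against this sequence is
\[
\Rbar_T=\max_k\sum_{t=1}^T g_{t,k}-\sum_{t=1}^T\langle p_t,g_t\rangle .
\]
Take independent uniform signs $\epsilon_1,\dots,\epsilon_T\in\{-1,+1\}$ and put
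\[
X_t=\sum_{\tau=1}^{t}\frac{1+\epsilon_\tau}{2}\,g_\tau,\qquad
\Phi(x)=\max_k x_k,\qquad
f_t(x)=\Phi(x)-\Phi(x-g_t).
\]
Then $X_0=0$, and $p_t$ is the distribution of a uniformly chosen maximizing index of $X_{t-1}$. Also $|f_t|\le1$, because $g_t\in[-1,1]^N$. Define
\begin{equation}\label{eq:delta}
\Delta_t=\E\bigl[f_t(X_{t-1}+g_t)-f_t(X_{t-1})\bigr]=2\,\E\bigl[\epsilon_t f_t(X_t)\bigr],
\end{equation}
where the second equality follows by conditioning on $\epsilon_t$.

\begin{lemma}\label{lem:potential}
$\Rbar_T\le\sum_{t=1}^T\Delta_t$.
\end{lemma}

\begin{proof}
The increment $\Phi(X_t)-\Phi(X_{t-1})$ equals $f_t(X_{t-1}+g_t)$ if $\epsilon_t=1$, and is zero otherwise. Hence
\[
\max_k\sum_{t=1}^T g_{t,k}=2\,\Phi(\E X_T)\le2\,\E\,\Phi(X_T)=\sum_{t=1}^T\E f_t(X_{t-1}+g_t).
\]
If $k$ is a maximizing index of $x$, then $f_t(x)\le x_k-(x_k-g_{t,k})=g_{t,k}$. Therefore $\langle p_t,g_t\rangle\ge\E f_t(X_{t-1})$. Sum this over $t$ and subtract it from the display.
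\end{proof}

\subsection{Step 2: Bounding Correlations Using Symmetry}

Let $I_t=\{\tau\le t:g_\tau=g_t\}$ and $n_t=|I_t|$.

\begin{lemma}\label{lem:symmetry}
$\Delta_t\le2/\sqrt{n_t}$.
\end{lemma}

\begin{proof}
For $\tau\in I_t$, exchanging $\epsilon_\tau$ and $\epsilon_t$ changes neither $X_t$ nor the joint distribution of the signs. Thus $\E[\epsilon_tf_t(X_t)]=\E[\epsilon_\tau f_t(X_t)]$. Average over $\tau\in I_t$, and write $\bar\epsilon=n_t^{-1}\sum_{\tau\in I_t}\epsilon_\tau$. Since $|f_t|\le1$,
\[
\Delta_t=2\,\E\bigl[\bar\epsilon\,f_t(X_t)\bigr]\le2\sqrt{\E\bar\epsilon^{\,2}}=\frac{2}{\sqrt{n_t}}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:oblivious}
If $g_1,\dots,g_T$ take at most $m$ different values, then $\Rbar_T\le4\sqrt{mT}$.
\end{corollary}

\begin{proof}
Let the values occur $T_1,\dots,T_m$ times. Along the occurrences of the $j$th value, $n_t$ runs through $1,\dots,T_j$. By the two lemmas and Cauchy--Schwarz,
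\[
\Rbar_T\le\sum_{j=1}^m\sum_{n=1}^{T_j}\frac2{\sqrt n}\le4\sum_{j=1}^m\sqrt{T_j}\le4\sqrt{mT}.\qedhere
\]
\end{proof}

\subsection{Step 3: From Fixed Sequences to Adaptive Opponents}

We use the following form of the Hoeffding--Azuma inequality \citep[Lemma A.7]{CBL2006}. If $Z_1,\dots,Z_T$ are martingale differences, each lying in a predictable interval of length $2$, then $P(\sum_tZ_t>\lambda)\le e^{-\lambda^2/(2T)}$ for all $\lambda>0$.

\begin{lemma}\label{lem:adaptive}
Suppose that $\Rbar_T\le B$ for every fixed sequence of payoff vectors available to the opponents. Then against adaptive opponents $\E\R_T\le B$, and for each $\delta\in(0,1)$,
\[
P\Bigl(\R_T>B+\sqrt{2T\log(1/\delta)}\Bigr)\le\delta .
\]
\end{lemma}

\begin{proof}
Evaluate the functions $p_t$ and $\Rbar_T$ at the realized payoff vectors. Then
\[
\R_T=\Rbar_T+\sum_{t=1}^TZ_t,\qquad Z_t=\langle p_t,g_t\rangle-g_{t,k_t},
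\]
and $\Rbar_T\le B$ for every realization. Condition on all earlier rounds and on $s_{t,-i}$. The player's randomness in round $t$ is fresh, so $k_t$ has conditional distribution $p_t$. Hence $Z_t$ has conditional mean zero and lies within distance $1$ of the known number $\langle p_t,g_t\rangle$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:oblivious} lets us take $B=4\sqrt{mT}$ in Lemma~\ref{lem:adaptive}. Choose $\delta=T^{-2}$. By the Borel--Cantelli lemma, almost surely
\[
\R_T\le4\sqrt{mT}+2\sqrt{T\log T}
\]
for all large $T$. Dividing by $T$ completes the proof.
\end{proof}

\paragraph{Remark}
The same proof gives consistency for arbitrary vectors $g_t\in[-1,1]^N$, even if none is repeated. Partition the cube into finitely many cells, say $m_\eta$, of sup-norm diameter at most $\eta$. Let $I_t$ consist of the $\tau\le t$ for which $g_\tau$ is in the cell of $g_t$. The exchange in Lemma~\ref{lem:symmetry} now moves $X_t$ by at most $\eta$ in sup norm, and so changes $f_t(X_t)$ by at most $2\eta$. It follows that $\Delta_t\le2/\sqrt{n_t}+4\eta$ and $\Rbar_T\le4\sqrt{m_\eta T}+4\eta T$. Step~3 yields $\limsup_T\R_T/T\le4\eta$ almost surely, and we let $\eta\to0$ along a sequence.

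\section{Conclusion}\label{sec:conclusion}

The expected regret of sampled fictitious play is controlled by the correlation between the newest coin and a bounded function of the sample. When the opponents repeat themselves, symmetry forces this correlation to be small. The bound $4\sqrt{NT}$ for two players has the order that \citet[Appendix B]{Li2016} suggest as a lower bound. We do not know whether an upper bound of this order holds for arbitrary payoff sequences.

\begin{appendices}

\section{A Bound Depending Only on $N$ and $T$}\label{sec:uniform}

Here we replace Step~2 by an estimate that does not involve $m$. We compare strategies in pairs, as Li and Tewari do, and use characteristic functions in the manner of \citet{Esseen1966}. At each frequency the sum over rounds telescopes, so there is no need to separate scales.

\begin{theorem}\label{thm:uniform}
For all $g_1,\dots,g_T\in[-1,1]^N$, we have $\Rbar_T\le2N(N-1)\sqrt T$.
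\end{theorem}

We first prove a one-dimensional estimate. Put $h(a,y)=\max\{|a|-|y|,0\}$.

\begin{lemma}\label{lem:fourier}
Let $a_1,\dots,a_T$ be real numbers, $V=\sum_ta_t^2$ and $Y_t=\sum_{\tau\le t}\frac{1+\epsilon_\tau}{2}a_\tau$. Then $\sum_{t=1}^T\E\,h(a_t,Y_{t-1})\le2\sqrt V$.
\end{lemma}

\begin{proof}
We have $h(a,y)=\frac12|y+a|+\frac12|y-a|-|y|$. The classical integral $|y|=\frac2\pi\int_0^\infty(1-\cos\theta y)\,\theta^{-2}\,d\theta$ therefore gives
\[
h(a,y)=\frac2\pi\int_0^\infty\frac{(1-\cos\theta a)\cos\theta y}{\theta^2}\,d\theta .
\]
For fixed $\theta$, let $r_t=|1+e^{\mathrm{i}\theta a_t}|/2\in[0,1]$. By independence, $\E\cos\theta Y_{t-1}\le r_1\cdots r_{t-1}$. Also $1-\cos\theta a_t=2(1-r_t^2)\le4(1-r_t)$. Hence
\[
W(\theta):=\sum_{t=1}^T(1-\cos\theta a_t)\,r_1\cdots r_{t-1}\le4(1-r_1\cdots r_T)\le4 .
\]
Since $1-\cos z\le z^2/2$, we also have $W(\theta)\le V\theta^2/2$. Consequently
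\[
\sum_{t=1}^T\E\,h(a_t,Y_{t-1})\le\frac2\pi\int_0^\infty\min\Bigl\{\frac V2,\frac4{\theta^2}\Bigr\}\,d\theta=\frac{4\sqrt{2V}}{\pi}\le2\sqrt V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Given $x,g\in\mathbb R^N$, let $j$ and $k$ be maximizing indices of $x+g$ and $x-g$ respectively. Then
\begin{align*}
\Phi(x+g)+\Phi(x-g)-2\Phi(x)&=(g_j-g_k)-(\Phi(x)-x_j)-(\Phi(x)-x_k)\\
&\le|g_j-g_k|-|x_j-x_k| .
\end{align*}
At $x=X_{t-1}$ and $g=g_t$, the left side has expectation $\Delta_t$. The right side vanishes if $j=k$, so
\[
\Delta_t\le\sum_{j<k}\E\,h\bigl(g_{t,j}-g_{t,k},\,X_{t-1,j}-X_{t-1,k}\bigr).
\]
Sum over $t$ and apply Lemma~\ref{lem:fourier} to each pair, with $a_t=g_{t,j}-g_{t,k}$ and $V\le4T$. Lemma~\ref{lem:potential} then gives $\Rbar_T\le\binom N2\cdot4\sqrt T$.
\end{proof}

\section{Asymmetric Probabilities}\label{sec:asym}

\begin{theorem}
Suppose that each past round is sampled with probability $\alpha\in(0,1)$, and put $v=\alpha(1-\alpha)$. If $g_1,\dots,g_T\in[-1,1]^N$ take at most $m$ different values, then
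\[
\Rbar_T\le\min\bigl\{2\sqrt m,\ N(N-1)\bigr\}\sqrt{T/v}.
\]
In particular, the rule is Hannan consistent for every $\alpha\in(0,1)$.
\end{theorem}

\begin{proof}
Replace $(1+\epsilon_\tau)/2$ throughout by independent Bernoulli variables $b_\tau$ of mean $\alpha$, and define $\Delta_t$ by the first expression in~\eqref{eq:delta}. Lemma~\ref{lem:potential} still holds, with $1/\alpha$ in place of $2$ in its proof.

Conditioning on $b_t$ gives $\Delta_t=v^{-1}\E[(b_t-\alpha)f_t(X_t)]$. The average of $b_\tau-\alpha$ over $I_t$ has second moment $v/n_t$, so the exchange argument gives $\Delta_t\le1/\sqrt{vn_t}$. Summing over $t$ proves the first bound.

For the second, take $r_t=|1-\alpha+\alpha e^{\mathrm{i}\theta a_t}|$ in Lemma~\ref{lem:fourier}. Then $1-\cos\theta a_t=(1-r_t^2)/(2v)\le(1-r_t)/v$, so $W(\theta)\le1/v$. The bound in that lemma becomes $\frac2\pi\sqrt{2V/v}\le\sqrt{V/v}$, and we sum over pairs as before. Step~3 is unchanged.
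\end{proof}

\end{appendices}

\end{document}
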